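# Sharp uniqueness classes for quadratic BSDEs, with and without convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Briand and Hu proved a comparison theorem for scalar quadratic BSDEs whose generator is convex in $z$ and whose solutions have all exponential moments. We determine how far each hypothesis can be relaxed. Both answers are governed by the divergence of $\int^\infty h(r)r^{-2}\,dr$. For convex generators we find the exact threshold between the supercritical and the critical exponential moment. Uniqueness fails at the critical moment, which answers a question of Delbaen, Hu and Richou. Without convexity, comparison holds under a doubly exponential tail condition. This condition is optimal, including its exponent. In particular, all exponential moments do not suffice for the generator $z_1^2-z_2^2$.

## 1. Introduction and results

Let $B$ be a $d$-dimensional Brownian motion with its augmented filtration $(\mathcal F_t)$. A *solution* of BSDE$(\xi,f)$ is a predictable pair $(Y,Z)$ such that $Y$ is real-valued and continuous, $\int_0^T(|Z_t|^2+|f(t,Y_t,Z_t)|)\,dt<\infty$ a.s., and
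$$Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,ds-\int_t^TZ_s\cdot dB_s,\qquad 0\le t\le T.$$
The generator $f$ may be random, with the usual predictable measurability. We write $Y^*=\sup_t|Y_t|$, and $Y\in\mathcal E$ means that $Y^*$ has exponential moments of all orders.

### 1.1. Known results

Bounded solutions were treated by Kobylanski [K], and unbounded solutions were constructed in [BH06].

*Convex generators.* Suppose that $f$ is convex in $z$, with quadratic term at most $\frac\gamma2|z|^2$.

- Briand and Hu [BH08, Theorem 5] proved comparison in $\mathcal E$.
- Delbaen, Hu and Richou [DHR11] proved uniqueness when $(Y^+)^*$ has an exponential moment of some order $p>\gamma$ and $(Y^-)^*$ has one of some positive order. Weaker conditions in $y$ are treated in [WLGF].
- In the critical case, $Y$ and $e^{\gamma Y}$ are only of class (D). Here [DHR15] proved uniqueness for *strongly* convex $f=f(z)$, and left open whether strong convexity can be removed. It is still assumed in the extension [WZF].

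*Non-convex generators.* Uniqueness of unbounded solutions is known for lower-order perturbations of convex or concave generators [FHT20, WZF, FHT26]. It is also known for terminal values with extra structure, such as regular functionals of a forward diffusion [BR]. Generators that are neither convex nor concave appear in the list of open problems in [FHT23, Problem 5.5].

### 1.2. Setting

A *weight* is a nondecreasing function $h:[0,\infty)\to[0,\infty)$. Put
$$I(h)=\int_1^\infty\frac{h(r)}{r^2}\,dr .$$
Then $I(h)<\infty$ if and only if $\sum_k2^{-k}h(2^k)<\infty$. A *concave weight* is a continuous, concave, unbounded weight with $h(0)=0$. It is subadditive, and satisfies $h(r)\le C(1+r)$ and $h(\theta r)\ge\theta h(r)$ for $0\le\theta\le1$.

In all comparison statements, $(Y,Z)$ solves BSDE$(\xi,f)$, $(Y',Z')$ solves BSDE$(\xi',f')$, and
$$\xi\le\xi',\qquad f(t,Y'_t,Z'_t)\le f'(t,Y'_t,Z'_t)\quad dt\otimes dP\text{-a.e.}$$
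Throughout, we assume that for some $\mu\ge0$,
$$f(t,y,z)-f(t,y',z)\le\mu(y-y')\qquad\text{whenever }y>y'.\tag{M}$$

### 1.3. Convex generators

Let $\beta\ge0$ and $\gamma>0$, and let $\alpha\ge0$ be progressive with integrable paths. Assume that
$$f(t,y,\cdot)\text{ is convex},\qquad f(t,y,z)\le\alpha_t+\beta|y|+\tfrac\gamma2|z|^2.\tag{C}$$
Put
$$X_t=e^{\beta t}Y_t^++\int_0^te^{\beta s}\alpha_s\,ds,\qquad \Delta=\sup_t\,(Y_t-Y'_t)^+ .$$

**Theorem A.** *Assume (C). Suppose that $e^{\gamma X}$ is of class (D), and that*
$$E\exp\big(\gamma X_T+h(\Delta)\big)<\infty\quad\text{for some weight }h\text{ with }I(h)=\infty .$$
*Then $Y\le Y'$. If moreover $f$ is Lipschitz in $y$ and $Y_0=Y_0'$, then $Y\equiv Y'$. In that case $\xi=\xi'$ a.s. and $(f'-f)(t,Y'_t,Z'_t)=0$ a.e.*

With $h(r)=r$ this contains [BH08, Theorem 5]. It also upgrades the strict part of that theorem from positive probability to probability one.

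For concave weights $h_+,h_-$, let $\mathcal C(h_+,h_-)$ be the class of solutions such that, for some $\varepsilon>0$,
$$\sup_\tau E\exp\big(\gamma X_\tau+\varepsilon h_+(X_\tau)\big)<\infty,\tag{1}$$
$$\sup_\tau E\exp\big(\varepsilon h_-(Y_\tau^-)\big)<\infty.\tag{2}$$
The suprema are over stopping times $\tau\le T$.

**Theorem B.** *Let $h_+,h_-$ be concave weights.*

1. *Assume (C) and $I(h_+\circ h_-)=\infty$. If $Y$ satisfies (1) and $Y'$ satisfies (2), then the conclusions of Theorem A hold. In particular, there is at most one solution in $\mathcal C(h_+,h_-)$.*
2. *If $I(h_+\circ h_-)<\infty$ and $d\ge2$, then for $f(z)=\frac\gamma2z_1^2$ (with $\alpha=\beta=0$) some $\xi$ admits two distinct solutions in $\mathcal C(h_+,h_-)$.*
3. *Assume (C) and $\mu\le\beta$. Let $f$ be continuous in $(y,z)$, with $f\ge-\underline\alpha_t-K(|y|+|z|)$ for a progressive $\underline\alpha\ge0$ and a constant $K$. Put $\zeta=\xi^-+\int_0^T\underline\alpha_t\,dt$. If*
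$$E\big[e^{\gamma X_T+h_+(X_T)}+e^{h_-(\zeta)}+\zeta^4\big]<\infty,$$
*then a solution in $\mathcal C(h_+,h_-)$ exists. (Note that $X_T$ depends only on the data.)*

For example, let $h_\pm(r)\sim r/(\log r)^{s_\pm}$ with $s_\pm\ge0$. Then $\mathcal C(h_+,h_-)$ is a uniqueness class for all generators satisfying (M) and (C) **if and only if $s_++s_-\le1$**. The integrability required of the data in [DHR11] corresponds to $s_+=s_-=0$.

Either tail alone can destroy uniqueness.

**Theorem C.** *Let $d\ge2$ and $f(z)=\frac12z_1^2$, and let $h$ be a concave weight with $I(h)<\infty$.*

1. *Some $\xi$ admits distinct solutions $0\le Y'\le Y$ with $E\exp(Y^*+h(Y^*))<\infty$.*
2. *Some $\xi$ admits distinct solutions $Y'\le Y\le0$ such that $(Y')^*$ has all moments and $E\exp h((Y')^*)<\infty$.*

*In dimension $d=1$, there are a convex $f$ with $0\le f(z)\le z^2/2$ and a terminal value admitting distinct solutions $0\le Y'\le Y$ with $e^Y$ of class (D).*

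Thus the question in [DHR15] has a negative answer in every dimension. (Their $Y$ is our $-Y$.)

### 1.4. Generators without convexity

We assume one of the following two conditions, with constants $K\ge0$ and $\gamma,a,b>0$.

**(L)** $\ |f(t,y,z)-f(t,y,z')|\le\big(K+\frac\gamma2(|z|+|z'|)\big)|z-z'|$. In this case put $a=b=3\gamma$.

**(H)** $\ f(t,y,\cdot)$ is $C^1$, $|\nabla_zf(t,y,0)|\le K$, and
$$-\tfrac b2|z'-z|^2\le f(t,y,z')-f(t,y,z)-\nabla_zf(t,y,z)\cdot(z'-z)\le\tfrac a2|z'-z|^2 .$$

The last inequalities say that the Hessian in $z$ lies between $-b$ and $a$. In particular, $\nabla_zf$ is then Lipschitz in $z$. Put
$$\kappa=\frac{2ab}{a+b},\qquad \Xi_t=|Y_t|\vee|Y'_t|+\int_0^t|f(s,Y_s,0)|\,ds .$$

**Theorem D.** *Assume (L) or (H), and let $h$ be a weight with $I(h)=\infty$. Suppose that $E\exp h(e^{\kappa\Xi^*})<\infty$, or merely that*
$$P(e^{\kappa\Xi^*}>r)\le Ce^{-h(r)},\qquad r\ge1.\tag{3}$$
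*Then $Y\le Y'$.*

**Corollary E.** *Assume (L) or (H). Let $f$ be continuous in $(y,z)$, with $|f(t,y,0)|\le\alpha_t+\beta|y|$. Put $\zeta=|\xi|+\int_0^T\alpha_t\,dt$ and $\kappa_\beta=\kappa(1+\beta T)e^{\beta T}$. Suppose that $\zeta$ has all exponential moments, and that $E\exp h(e^{\kappa_\beta\zeta})<\infty$ for a weight with $I(h)=\infty$. Then BSDE$(\xi,f)$ has exactly one solution with $Y\in\mathcal E$.*

**Theorem F.** *Let $d\ge2$, $a,b>0$ and $f(z)=\frac a2z_1^2-\frac b2z_2^2$. For every weight $h$ with $I(h)<\infty$, some $\xi$ admits a continuum of solutions, all satisfying $Y\in\mathcal E$ and $E\exp h(e^{\kappa Y^*})<\infty$.*

For this generator, $E\exp(\varepsilon e^{\kappa|\xi|})<\infty$ for some $\varepsilon>0$ therefore gives uniqueness in $\mathcal E$. The condition $E\exp(e^{\lambda|\xi|})<\infty$ for all $\lambda<\kappa$ does not.

**Scope.** The exact thresholds are shown to be sharp for $d\ge2$. We do not claim that $\kappa=3\gamma$ is optimal under (L), or that $\kappa_\beta$ is optimal for $\beta>0$. The results quoted above for strongly convex generators, for perturbations of convex generators and for general growth in $y$ are complementary to ours.

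**Borrowed ideas.** Changing measure along a subgradient and estimating the entropy comes from [DHR11, DHR15]. Here we measure the entropy against a tilted probability, because the entropy against $P$ can be infinite. Step 3 in the proof of Theorem A is the maximal-function criterion of [AGY]. Non-uniqueness among solutions with less integrability was shown in [AIP, FMW], and hitting times of drifted Brownian motion, which we use in §5.3, appear in [AIP].

## 2. A common computation

Put $U=Y-Y'$ and $V=Z-Z'$. Let $q$ be predictable with $\int_0^T|q|^2dt<\infty$ a.s., and put $W=B-\int_0^\cdot q\,dt$. Omitting the time argument,
$$dY=\big(q\cdot Z-f(Y,Z)\big)dt+Z\cdot dW,\qquad dU=\delta\,dt+V\cdot dW,$$
where $\delta=q\cdot V-f(Y,Z)+f'(Y',Z')$. By (M),
$$\delta+\mu U\ \ge\ q\cdot V-f(Y,Z)+f(Y,Z')\qquad\text{on }\{U>0\}.\tag{4}$$
Constants $C$ may change from line to line. They never depend on the indices $n$ and $k$.

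## 3. Convex generators

### Proof of Theorem A

Let $q_t$ be the subgradient of minimal norm of $f(t,Y_t,\cdot)$ at $Z_t$. It is a limit of gradients of Moreau envelopes, hence predictable. The subgradient inequality, tested at the point $q/\gamma$, and (C) give
$$q\cdot Z-f(Y,Z)\ge\frac{|q|^2}{2\gamma}-\alpha-\beta|Y|.\tag{5}$$
Since $q\cdot Z\le|q|^2/(4\gamma)+\gamma|Z|^2$, it follows that $\int_0^T|q|^2dt<\infty$ a.s. Let $L$ be the stochastic exponential of $\int q\cdot dB$.

**Step 1: a reference measure.** By Tanaka's formula and (C),
$$dX\ge e^{\beta t}1_{\{Y>0\}}\big(Z\cdot dB-\tfrac\gamma2|Z|^2dt\big),$$
in the sense that the difference is an increasing process. Hence $e^{\gamma X}$ is a local submartingale. As it is of class (D),
$$e^{\gamma X_t}\le M_t:=E[e^{\gamma X_T}\mid\mathcal F_t].\tag{6}$$
Define $\widetilde P=(M_T/M_0)\cdot P$, with expectation $\widetilde E$, and put $G=M_0L/M$.

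**Step 2: finite entropy relative to $\widetilde P$.** We have
$$X_t-Y_t^-=Y_t+(e^{\beta t}-1)Y_t^++\int_0^te^{\beta s}\alpha_s\,ds .$$
Put $\eta_t=1+(e^{\beta t}-1)1_{\{Y_t>0\}}\in[1,e^{\beta t}]$. Tanaka's formula and (5) give
$$d(X-Y^-)\ge\Big(\frac{|q|^2}{2\gamma}-\beta Y^-\Big)dt+\eta\,Z\cdot dW.\tag{7}$$
Let
$$\tau_n=\inf\Big\{t:|Y_t|+\int_0^t(\alpha+|q|^2+|Z|^2)\,ds\ge n\Big\}\wedge T,$$
and let $E_n$ denote expectation under the probability $L_{\tau_n}\cdot P$. For $\tau=t\wedge\tau_n$, Girsanov's theorem gives $E_n\log L_\tau=\frac12E_n\int_0^\tau|q|^2ds$. By (6),
$$\log G_\tau\le\log L_\tau-\gamma X_\tau+\log M_0 .$$
Taking expectations in (7), we obtain
$$\frac1\gamma E_n\log G_{t\wedge\tau_n}+E_nY^-_{t\wedge\tau_n}\le\frac1\gamma\log M_0-Y_0+\beta\int_0^tE_nY^-_{s\wedge\tau_n}\,ds .$$
Now $E_n\log G_\tau=\widetilde E[G_\tau\log G_\tau]\ge0$, because $\widetilde EG_\tau=1$. Gronwall's lemma therefore bounds $E_nY^-_{t\wedge\tau_n}$ uniformly in $n$ and $t$. Consequently
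$$\sup_n\widetilde E[G_{\tau_n}\log G_{\tau_n}]<\infty .$$

So $(G_{\tau_n})$ is uniformly integrable under $\widetilde P$. Almost surely $\tau_n=T$ for large $n$, and hence $EL_T=\widetilde EG_T=1$. Thus $Q=L_T\cdot P$ is a probability equivalent to $P$. By Fatou's lemma, $\widetilde E[G_T\log G_T]<\infty$. Young's inequality $xy\le e^x+y\log y$ now gives
$$E^Qh(\Delta)\le\widetilde Ee^{h(\Delta)}+\widetilde E[G_T\log G_T]<\infty.\tag{8}$$

**Step 3: comparison.** We claim that $\liminf_{r\to\infty}rQ(\Delta\ge r)=0$. Otherwise there is $c>0$ with $Q(\Delta\ge r)\ge c/r$ for all $r\ge1$. Then
$$E^Qh(\Delta)=\int_0^\infty Q(h(\Delta)>u)\,du\ge c\int_0^\infty\!\!\int_1^\infty 1_{\{h(r)>u\}}\frac{dr}{r^2}\,du=cI(h)=\infty,$$
which contradicts (8).

By convexity, the right side of (4) is nonnegative. So $S_t=e^{\mu t}U_t^+$ is a local $Q$-submartingale with $S_T=0$. For $r>S_0$, let $\sigma_r=\inf\{t:S_t\ge r\}\wedge T$. The process $S$ stopped at $\sigma_r$ is bounded, so
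$$E^QS_{t\wedge\sigma_r}\le E^QS_{\sigma_r}\le r\,Q(\Delta\ge e^{-\mu T}r).$$
The claim and Fatou's lemma give $S_t=0$ a.s. for every $t$. By continuity, $Y\le Y'$.

Finally, let $f$ be $\mu'$-Lipschitz in $y$, and let $U_0=0$. Then $\delta\ge-\mu'|U|=\mu'U$. So $-e^{-\mu't}U_t$ is a nonnegative local $Q$-supermartingale starting at $0$, and it vanishes identically. Hence $U=0$, $V=0$ and $\delta=0$, which gives the remaining assertions. ∎

### Proof of Theorem B(1)

We may take $\varepsilon\le1$ in (1) and (2). Replacing $h_\pm$ by $\varepsilon h_\pm$ preserves $I(h_+\circ h_-)=\infty$, so we may assume $\varepsilon=1$. Since $h_+$ is unbounded, (1) shows that $e^{\gamma X}$ is of class (D).

Applying (1) and (2) at hitting times gives
$$P(X^*\ge r)\le Ce^{-\gamma r},\qquad P\big(\sup\nolimits_t(Y'_t)^-\ge r\big)\le Ce^{-h_-(r)} .$$
Since $\Delta\le X^*+\sup_t(Y_t')^-$, there is $c\in(0,1]$ with $P(\Delta\ge r)\le Ce^{-2ch_-(r)}$. So $m=c\,h_-(\Delta)$ satisfies $Ee^m<\infty$.

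Choose $\theta\in(0,1]$ such that $\gamma\theta x+h_+(\theta x)\le x+C$ for all $x\ge0$. Separating the cases $X_T\ge\theta m$ and $X_T<\theta m$, we find
$$\gamma X_T+h_+(\theta m)\le\max\{\gamma X_T+h_+(X_T),\ m+C\}.$$
Hence Theorem A applies with $h=\theta c\,(h_+\circ h_-)$. ∎

### Proof of Theorem B(3)

We use [DHR11, Theorem 2.1], with $Y$ replaced by $-Y$. Under the stated conditions on $f$, if $Ee^{\gamma X_T}<\infty$ and $\zeta\in L^2$, it provides a solution with
$$-C\,E[\zeta^2\mid\mathcal F_t]^{1/2}\le Y_t\le\frac1\gamma\log E\Big[\exp\Big(\gamma e^{\beta(T-t)}\xi^++\gamma\int_t^Te^{\beta(s-t)}\alpha_s\,ds\Big)\Bigm|\mathcal F_t\Big].$$
By Jensen's inequality, the upper bound implies (6).

For $u\ge1$, let $g(u)=\exp h_+(\gamma^{-1}\log u)$ and $g_n=g\wedge n$. Subadditivity gives $g(2u)\le Cg(u)$. Separating the cases $M_\tau\le2M_T$ and $M_\tau>2M_T$, we get
$$E[M_\tau g_n(M_\tau)]=E[M_Tg_n(M_\tau)]\le E[M_Tg(2M_T)]+\tfrac12E[M_\tau g_n(M_\tau)].$$
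Thus $\sup_\tau E[M_\tau g(M_\tau)]<\infty$, and (1) follows from (6).

For $r\ge1$, the Doob and Cauchy–Schwarz inequalities give
$$P\big(\sup\nolimits_tE[\zeta^2\mid\mathcal F_t]>2r^2\big)\le E[\zeta^21_{\{\zeta>r\}}]\le Ce^{-h_-(r)/2}.$$
Together with the lower bound on $Y$, this yields (2) for small $\varepsilon$. ∎

## 4. Comparison without convexity

We choose a drift under which a bounded function of $U$ is a submartingale, and we show that this drift does not explode. An explosion would require a weighted average of $Y$ and $Y'$ to stay in a slowly growing interval for an infinite amount of intrinsic time. The condition $I(h)=\infty$ excludes this.

### Proof of Theorem D

**Step 1: the drift.** Define
$$q=\nabla_zf(Y,Z)+(1+\tfrac b2)V\quad\text{under (H)},$$
$$q=\Big(K+\tfrac\gamma2(|Z|+|Z'|)+|V|\Big)\frac V{|V|}1_{\{V\ne0\}}\quad\text{under (L)}.$$
In both cases $|q|^2\le C_0(1+|Z|^2+|V|^2)$ for a constant $C_0$, and (4) gives
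$$n:=\delta+\mu U\ge|V|^2\qquad\text{on }\{U>0\}.\tag{9}$$
Moreover,
$$q\cdot Z-f(Y,Z)+f(Y,0)=\lambda|Z|^2+\omega,\quad\text{where}\quad -\tfrac b2\le\lambda\le\tfrac a2,\quad|\omega|\le C(1+|V|)|Z|.\tag{10}$$
Under (H), this follows by taking $z=Z$ and $z'=0$. Under (L), the left side has modulus at most $\frac{3\gamma}2|Z|^2+C(1+|V|)|Z|$.

Fix $t_0\in[0,T)$. For $k\ge0$ define
$$\sigma=\inf\{t\ge t_0:U_t\le0\}\le T,\qquad A_t=\int_{t_0}^t(1+|Z|^2+|V|^2)\,ds,$$
$$\tau_k=\inf\{t\ge t_0:A_t\ge2^k\}\wedge\sigma .$$
Let $L$ be the stochastic exponential of $\int_{t_0}^\cdot q\cdot dB$. Let $Q_k=L_{\tau_k}\cdot P$, with expectation $E_k$. By Novikov's criterion these are probabilities, and $Q_j=Q_k$ on $\mathcal F_{\tau_k}$ for $j\ge k$. Hence
$$\pi_k=Q_k(\tau_k<\sigma)$$
is nonincreasing in $k$.

**Step 2: reduction to $\pi_k\to0$.** Choose $\varepsilon>0$ with $\varepsilon e^{\mu T}\le\min(1,\kappa/4)$, and put $J_t=\exp(-\varepsilon e^{\mu t}U_t^+)$. On $[t_0,\sigma)$,
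$$dJ=-\varepsilon e^{\mu t}J\Big[\big(n-\tfrac12\varepsilon e^{\mu t}|V|^2\big)dt+V\cdot dW\Big].$$
Using (9) and $J_\sigma=1$, we get
$$E[1-J_{t_0}]+\frac\varepsilon2E_k\int_{t_0}^{\tau_k}Jn\,dt\le E_k[1-J_{\tau_k}]\le\pi_k.\tag{11}$$
If $\pi_k\to0$, then $U_{t_0}\le0$ a.s. Since $t_0$ is arbitrary and $U$ is continuous, this proves the theorem.

We record a second consequence of (11). On $[t_0,\sigma)$ put
$$g=e^{-\kappa U/4}(1+|V|^2+|\delta|).$$
Since $|\delta|\le n+\mu U$ and $e^{-\kappa U/4}\le J$, we have $g\le C+2Jn$. By (11) and the consistency of the $Q_k$,
$$\sum_kG_k<\infty,\qquad\text{where }G_k=E_{k+1}\int_{\tau_k}^{\tau_{k+1}}g\,dt.\tag{12}$$

**Step 3: confinement.** Let $R_k$ be the least $R\ge0$ such that
$$P(\Xi^*>R)\le\exp\big(-2(C_0+1)2^k\big).$$
Since $EL_{\tau_{k+1}}^2\le\exp(C_02^{k+1})$, the Cauchy–Schwarz inequality gives
$$Q_{k+1}(\Xi^*>R_k)\le e^{-2^k}.\tag{13}$$
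We claim that
$$\sum_k2^ke^{-\kappa R_k}=\infty.\tag{14}$$
This is clear if $(R_k)$ is bounded. Otherwise $r_k=e^{\kappa R_k}$ increases to infinity. For $1\le r<r_{k+1}$, the minimality of $R_{k+1}$ and (3) give $h(r)\le C2^k$. Integrating over the intervals $[r_k,r_{k+1})$ yields $I(h)\le C+C\sum_k2^k/r_k$. This proves (14).

**Step 4: a test function.** Define
$$\psi(x)=\begin{cases}1+b^{-2}(e^{bx}-1-bx),&x\ge0,\\ 1+a^{-2}(e^{-ax}-1+ax),&x\le0.\end{cases}$$
This function is $C^2$, and
$$1\le\psi\le C\max(e^{bx},e^{-ax}),\qquad|\psi'|+|\psi''|\le C\psi,\qquad\psi^2\le C(\psi+\psi'^2).$$
On $[0,\infty)$ we have $\psi'\ge0$ and $\psi''-b\psi'=1$. On $(-\infty,0]$ we have $\psi'\le0$ and $\psi''+a\psi'=1$. So for every $\lambda\in[-b/2,a/2]$,
$$\tfrac12\psi''+\lambda\psi'\ge\tfrac12,$$
$$\tfrac12(\psi^{3/2})''+\lambda(\psi^{3/2})'\ge\tfrac34\psi^{1/2}+\tfrac38\psi^{-1/2}\psi'^2\ge c\,\psi^{3/2},$$
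with $c=c(a,b)>0$.

Fix $k$, and write $\ell=2^k$, $R=R_k$ and $\eta=e^{-\kappa R}$. Put $F=\eta\psi$ and $\Gamma=F+F^{3/2}$. Then
$$\tfrac12\Gamma''+\lambda\Gamma'\ge\tfrac\eta2+cF^{3/2},\qquad \Gamma+|\Gamma'|+|\Gamma''|\le C(F+F^{3/2}).\tag{15}$$

Let $\nu=(b-a)/(a+b)$, so that $b(1-\nu)=a(1+\nu)=\kappa$. Consider
$$S_t=\frac{bY_t+aY'_t}{a+b}+\int_0^tf(s,Y_s,0)\,ds-\nu R .$$
The first term equals $Y-\frac a{a+b}U$, and also $Y'+\frac b{a+b}U$. So if $\Xi_t\le R$, then both $bS_t$ and $-aS_t$ are at most $\kappa R-\kappa U_t/2$. Hence
$$\eta\le F(S_t)\le Ce^{-\kappa U_t/2}\le C\qquad\text{whenever }\Xi_t\le R\text{ and }U_t\ge0.\tag{16}$$
By (10),
$$dS=\Big(\lambda|Z|^2+\omega-\frac a{a+b}\delta\Big)dt+\Big(Z-\frac a{a+b}V\Big)\cdot dW .$$

In what follows, "drift" means the coefficient of $dt$ in the decomposition with respect to $W$, and $F$ stands for $F(S_t)$. We consider times $t\in[t_0,\sigma)$ with $\Xi_t\le R$. By (15) and (16), the drift of $\Gamma(S)$ is at least
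$$\big(\tfrac\eta2+cF^{3/2}\big)|Z|^2-CF\big((1+|V|)|Z|+|V|^2+|\delta|\big).$$
Young's inequality gives
$$CF(1+|V|)|Z|\le\tfrac c2F^{3/2}|Z|^2+C'F^{1/2}(1+|V|^2).$$
By (16), each of $\eta$, $F^{1/2}$, $F$ and $F^{3/2}$ is at most $Ce^{-\kappa U/4}$. With $\dot A=1+|Z|^2+|V|^2$, we conclude that
$$\text{drift of }\Gamma(S)\ \ge\ \big(\tfrac\eta2+\tfrac c2F^{3/2}\big)\dot A-Cg .$$

Next we cut off in intrinsic time. Let $\chi(x)=(x-1)^3(2-x)^3$ on $[1,2]$ and $\chi=0$ elsewhere, and put $\theta(s)=\chi(s/\ell)$. Then $0\le\theta\le1$ and $|\theta'|\le3\ell^{-1}\theta^{2/3}$. Young's inequality with exponents $3/2$ and $3$ gives
$$|\theta'|\,\Gamma(S)\le C\ell^{-1}(\theta F^{3/2})^{2/3}\le\tfrac c2\theta F^{3/2}+C\ell^{-3}.$$
Therefore
$$\text{drift of }\theta(A)\Gamma(S)\ \ge\ \big(\tfrac\eta2\theta(A)-C\ell^{-3}\big)\dot A-Cg.\tag{17}$$

**Step 5: summation.** Let
$$\rho=\inf\{t\ge\tau_k:\Xi_t>R\}\wedge\tau_{k+1}.$$
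If $\rho>\tau_k$, then $A_{\tau_k}=\ell$, and on $[\tau_k,\rho]$ we have $\Xi\le R$, $U\ge0$ and $\ell\le A\le2\ell$. We integrate (17) over $[\tau_k,\rho]$ and apply $E_{k+1}$. The stochastic integral has bounded quadratic variation, hence mean zero.

The increment of $\theta(A)\Gamma(S)$ over $[\tau_k,\rho]$ is at most $C$, and it vanishes unless $\ell<A_\rho<2\ell$. This event is contained in
$$\{\tau_k<\sigma=\tau_{k+1}\}\cup\{\Xi^*>R\}.$$
By (13), its $Q_{k+1}$-probability is at most $\pi_k-\pi_{k+1}+e^{-\ell}$.

The event $\{\tau_{k+1}<\sigma,\ \Xi^*\le R\}$ has $Q_{k+1}$-probability at least $\pi_{k+1}-e^{-\ell}$. On it, $\int_{\tau_k}^\rho\theta(A)\,dA=\ell\int_1^2\chi$. Hence
$$2^ke^{-\kappa R_k}\big(\pi_{k+1}-e^{-2^k}\big)\le C\big(\pi_k-\pi_{k+1}+e^{-2^k}+4^{-k}+G_k\big).$$
The right side is summable in $k$, by (12) and telescoping. So $\sum_k2^ke^{-\kappa R_k}\pi_{k+1}<\infty$. Since $(\pi_k)$ is nonincreasing, (14) forces $\pi_k\to0$. ∎

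### Proof of Corollary E

For some constants $C_1,\gamma'>0$ we have
$$|f(t,y,z)|\le\alpha_t+C_1+\beta|y|+\tfrac{\gamma'}2|z|^2 .$$
By [BH08, Corollary 4], a continuous generator with this growth and with (M) admits a solution in $\mathcal E$ when $\zeta$ has all exponential moments.

Let $Y\in\mathcal E$ be any solution. By Tanaka's formula, as in the proof of (6),
$$\exp\Big(\gamma'e^{\beta t}|Y_t|+\gamma'\int_0^te^{\beta s}(\alpha_s+C_1)\,ds\Big)$$
is a submartingale. Hence
$$|Y_t|+\int_0^t\alpha_s\,ds\le H_t+C,\qquad\text{where }H_t=\frac1{\gamma'}\log E\big[\exp(\gamma'e^{\beta T}\zeta)\mid\mathcal F_t\big].$$
For any two such solutions, it follows that $\Xi^*\le(1+\beta T)H^*+C$. For $r\ge0$, the Doob and Cauchy–Schwarz inequalities give
$$P(H^*>e^{\beta T}r+1)\le C\,E\big[\exp(\gamma'e^{\beta T}\zeta)1_{\{\zeta>r\}}\big]\le C\,P(\zeta>r)^{1/2}.$$
So there is $C_2\ge1$ such that $P(e^{\kappa\Xi^*}>C_2r)\le Ce^{-h(r)/2}$ for $r\ge1$. Thus (3) holds for the weight $\frac12h(\cdot/C_2)$, whose integral $I$ is infinite. Applying Theorem D in both directions gives $Y=Y'$, and hence $Z=Z'$. ∎

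## 5. Counterexamples

### 5.1. A coin-tossing construction

Let $f(z)=\frac a2z_1^2-\frac b2z_2^2$ with $a>0$ and $b\ge0$. Put $\phi_1(y)=e^{ay}$. Put $\phi_2(y)=e^{-by}$ if $b>0$, and $\phi_2(y)=y$ if $b=0$. Then $\phi_1''/\phi_1'=a$ and $\phi_2''/\phi_2'=-b$.

Let $t_n=T(1-2^{-n})$. Fix numbers $p_k,\tilde p_k\in(0,1)$ with $\sup_k\tilde p_k<1$, and real payoffs $c_k,\tilde c_k$. Round $k\ge0$ of a game consists of two tosses.

- The first toss succeeds if the increment of $B^1$ over $[t_{2k},t_{2k+1}]$ exceeds a threshold, chosen so that success has probability $p_k$. On failure the game stops with payoff $c_k$.
- The second toss is defined in the same way from $B^2$ over $[t_{2k+1},t_{2k+2}]$, with success probability $\tilde p_k$. On failure the game stops with payoff $\tilde c_k$.

The game stops in an a.s. finite round $N$. Let $\xi$ be its payoff. Call a real sequence $(y_k,w_k)_{k\ge0}$ *admissible* if
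$$\begin{aligned}\phi_1(y_k)&=p_k\phi_1(w_k)+(1-p_k)\phi_1(c_k),\\ \phi_2(w_k)&=\tilde p_k\phi_2(y_{k+1})+(1-\tilde p_k)\phi_2(\tilde c_k).\end{aligned}\tag{18}$$

**Lemma.** *Each admissible sequence yields a solution of BSDE$(\xi,f)$ with $Y_0=y_0$. While the first toss of round $k$ is played, $\phi_1(Y)$ is a martingale and $Y$ lies between $w_k$ and $c_k$. While the second toss is played, $Y$ lies between $y_{k+1}$ and $\tilde c_k$. After the game stops, $Y=\xi$. Termwise ordered sequences yield ordered solutions.*

*Proof.* While a toss is played, let $\Pi_t$ be the conditional probability, given $\mathcal F_t$, that it succeeds. During the first and second toss of round $k$, define $Y$ respectively by
$$\phi_1(Y_t)=\Pi_t\phi_1(w_k)+(1-\Pi_t)\phi_1(c_k),\qquad \phi_2(Y_t)=\Pi_t\phi_2(y_{k+1})+(1-\Pi_t)\phi_2(\tilde c_k).$$
After the game stops, put $Y=\xi$ and $Z=0$. By (18), $Y$ is continuous.

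During a toss that uses $B^i$, the bounded martingale $\phi_i(Y)$ is a stochastic integral with respect to $B^i$ alone. Itô's formula gives
$$dY=Z^i\,dB^i-\frac{\phi_i''}{2\phi_i'}(Y)\,(Z^i)^2dt=Z\cdot dB-f(Z)\,dt,$$
where $Z$ has only an $i$-th component and is square integrable over the toss. Almost surely only finitely many tosses are played, so $(Y,Z)$ is a solution. The other assertions follow from the defining formulas. ∎

### 5.2. Proof of Theorem B(2) and of Theorem C(1), (2)

Dividing solutions by $\gamma$ reduces Theorem B(2) to the case $\gamma=1$. So take $a=1$ and $b=0$.

Let $(x_k)_{k\ge0}$ be nonnegative and nondecreasing, with $x_k=O(2^k)$. Let $s_k\ge0$ satisfy $\sum_k2^{-k}s_k<\infty$. Both sequences will be chosen at the end. Put $x_{-1}=s_{-1}=0$ and
$$m_k=\sum_{j>k}2^{k-j}s_j\qquad(k\ge-1).$$
Then $m_k=o(2^k)$, and $2m_{k-1}-m_k=s_k$ for $k\ge0$. Define
$$d_0=1,\qquad d_{k+1}=2\log(2e^{d_k}-1),\qquad\varepsilon_k=\tfrac12e^{-d_k}.$$
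By induction, $0<d_k\le3\cdot2^k-2$. Set
$$y_k=x_{k-1}-2m_{k-1},\qquad w_k=x_k-m_k,\qquad y'_k=y_k-d_k,\qquad w'_k=w_k-\tfrac12d_{k+1}.$$
Note that $w_k-y_k=x_k-x_{k-1}+s_k\ge0$. Define the game by
$$p_k=(1-\varepsilon_k)e^{y_k-w_k},\qquad(1-p_k)e^{c_k}=\varepsilon_ke^{y_k},\qquad\tilde p_k=\tfrac12,\qquad\tilde c_k=x_k .$$

**Admissibility.** The second equation in (18) is immediate for both $(y_k,w_k)$ and $(y_k',w_k')$. So is the first equation for $(y_k,w_k)$. Since $e^{-d_{k+1}/2}=\varepsilon_k/(1-\varepsilon_k)$, we also have
$$p_ke^{w'_k}+(1-p_k)e^{c_k}=2\varepsilon_ke^{y_k}=e^{y'_k}.$$
The Lemma gives solutions $Y'\le Y$ with the same terminal value and with $Y_0-Y'_0=1$.

**Integrability.** From $\varepsilon_k\le1-p_k\le1$ we get $y_k-d_k-\log2\le c_k\le y_k$. Hence, during round $k$ and on $\{N\ge k\}$,
$$x_{k-1}-2^{k+3}-C\le Y'\le Y\le x_k.\tag{19}$$
Also,
$$P(N\ge k)=2^{-k}\prod_{j<k}p_j\le2^{-k}e^{-x_{k-1}-s_{k-1}}.\tag{20}$$

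Condition on $\{N\ge k\}$. During the first toss, $e^Y$ is a positive martingale that starts at $e^{y_k}$ and is bounded by $e^{w_k}$. By the maximal inequality, its expected supremum is at most $e^{y_k}(1+w_k-y_k)$. The second toss is played with probability $p_k$, and during it $e^Y\le e^{x_k}$.

Both $e^{y_k}$ and $p_ke^{x_k}$ are at most $e^{x_{k-1}-s_k}$, and $w_k-y_k=O(2^k)$. Together with (20), this gives
$$E\Big[1_{\{N\ge k\}}\sup_{t_{2k}\le t\le t_{2k+2}}e^{Y_t}\Big]\le Ce^{-s_k}.$$
Write $\overline Y=\sup_tY_t^+$ and $\underline Y=\sup_t(Y'_t)^-$. By (19), $\underline Y\le2^{N+3}+C$. So for every concave weight $g$,
$$Ee^{\overline Y+g(\overline Y)}\le1+C\sum_ke^{g(x_k)-s_k},\qquad Ee^{g(\underline Y)}\le C\sum_k2^{-k}e^{g(2^{k+3})-x_{k-1}-s_{k-1}}.\tag{21}$$
Since $Y'\le Y$, these bounds control both solutions.

**Choice of the sequences.** In each case below, $\sum_k2^{-k}s_k<\infty$ follows from the finiteness of the relevant integral $I$.

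- For Theorem B(2), take $x_k=h_-(2^{k+4})$ and $s_k=h_+(x_k)+k^2$. The first series in (21) converges for $g=h_+$, and the second for $g=h_-$.
- For Theorem C(1), take $x_k=2^{k+4}$ and $s_k=h(x_k)+k^2$. The first series converges for $g=h$. By (19), both solutions are bounded below. Adding a constant to $\xi$, $Y$ and $Y'$ makes them nonnegative.
- For Theorem C(2), take $x_k=0$ and $s_k=h(2^{k+4})+k^2$. Then $Y\le0$, and the second series converges for $g=h$. By (20), $\underline Y$ has all moments. ∎

### 5.3. Proof of Theorem C for $d=1$

Let $\Sigma=\{0,1,2,4,8,\dots\}$ and
$$f(z)=\sup_{q\in\Sigma}\big(qz-\tfrac12q^2\big)=\tfrac12z^2-\tfrac12\operatorname{dist}(z,\Sigma)^2 .$$
Then $f$ is convex and $0\le f(z)\le z^2/2$. For $v=2^k$ with $k\ge0$, we have $f(v)=v^2/2$ and $f(3v/4)=v^2/4$.

Let $v_t=2^k$ on $[t_k,t_{k+1})$, and put $M_t=\int_0^tv\,dB$ and $A_t=\int_0^tv^2ds$. Then $A_t\to\infty$ as $t\uparrow T$, so
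$$\sigma=\inf\{t:M_t-A_t=-4\}<T\quad\text{a.s.}$$
Define
$$Y_t=\big(M-\tfrac12A+4\big)_{t\wedge\sigma},\qquad Y'_t=\big(\tfrac34M-\tfrac14A+3\big)_{t\wedge\sigma}.$$
These are solutions, with $Z=v1_{[0,\sigma]}$ and $Z'=\frac34Z$. Up to time $\sigma$,
$$Y-Y'=\tfrac14(M-A+4)\ge0,\qquad Y'=\tfrac34(M-A+4)+\tfrac12A\ge0 .$$
In particular $Y_0-Y'_0=1$ and $Y_T=Y'_T$.

For $t<T$, Girsanov's theorem shows that $E[e^{Y_T-4}1_{\{\sigma\le t\}}]$ is the probability that a standard Brownian motion hits $-4$ by time $A_t$. This tends to $1$ as $t\uparrow T$. So the positive local martingale $e^{Y-4}$ is a uniformly integrable martingale, and $e^Y$ is of class (D). ∎

### 5.4. Proof of Theorem F

Changing the sign of $Y$ and exchanging $B^1$ with $B^2$ exchanges $a$ with $b$. So we may assume $b\ge a$, and then $\nu=(b-a)/(a+b)\in[0,1)$.

For $r\ge0$, put
$$\Lambda(r)=e^{\kappa r/2}+\int_r^{r+1}h(e^{\kappa s})\,ds .$$
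This function is continuous, strictly increasing and unbounded. It satisfies $\Lambda(r)\ge e^{\kappa r/2}+h(e^{\kappa r})$. Since $I(h)<\infty$, we have $\int_0^\infty e^{-\kappa r}\Lambda(r)\,dr<\infty$.

For a large integer $k_0$, define $R_k>0$ by $\Lambda(R_k+2)=a(k+k_0)$, and put $\varepsilon_k=e^{-\kappa R_k}$. Then
$$\sum_{k\ge0}\varepsilon_k=\kappa\int_{R_0}^\infty e^{-\kappa r}\,\#\{k:R_k\le r\}\,dr\le\frac\kappa a\int_{R_0}^\infty e^{-\kappa r}\Lambda(r+2)\,dr .$$
The right side tends to $0$ as $k_0\to\infty$.

Let $\bar y_k=\nu R_k$ and $\bar w_k=\nu R_{k+1}+1$. Define the game by
$$p_k=(1-\varepsilon_k)e^{-a(\bar w_k-\bar y_k)},\qquad(1-p_k)e^{ac_k}=\varepsilon_ke^{a\bar y_k},$$
$$\tilde p_k=(1-\varepsilon_{k+1})e^{-b},\qquad(1-\tilde p_k)e^{-b\tilde c_k}=\varepsilon_{k+1}e^{-b\bar w_k}.$$
Then $P(N\ge k)\le e^{-(a+b)k}$. We have $1-p_k\ge\varepsilon_k$ and $1-\tilde p_k\ge\varepsilon_{k+1}$. Since $\nu-\kappa/a=-1$ and $\nu+\kappa/b=1$, it follows that
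$$-R_k\le c_k\le\bar y_k,\qquad\bar w_k\le\tilde c_k\le R_{k+1}+1.\tag{22}$$

Write $y_k=\bar y_k+u_k$ and $w_k=\bar w_k+v_k$. Then (18) becomes
$$e^{au_k}=(1-\varepsilon_k)e^{av_k}+\varepsilon_k,\qquad e^{-bv_k}=(1-\varepsilon_{k+1})e^{-bu_{k+1}}+\varepsilon_{k+1}.$$
If $|u_k|\le1$ and $\varepsilon_k$ is small enough, the first equation has a unique solution $v_k$, and $|v_k-u_k|\le C\varepsilon_k$. Likewise, if $|v_k|\le1$, the second equation determines $u_{k+1}$, and $|u_{k+1}-v_k|\le C\varepsilon_{k+1}$. The smallness threshold and the constant $C$ depend only on $a$ and $b$.

Take $k_0$ so large that every $\varepsilon_k$ is below this threshold and $2C\sum_k\varepsilon_k\le\frac12$. By induction, every $u_0\in[-\frac12,\frac12]$ generates an admissible sequence with $|u_k|,|v_k|\le1$ for all $k$. The Lemma gives a continuum of solutions with the same terminal value, distinguished by $Y_0=\bar y_0+u_0$.

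By (22), each of them satisfies $Y^*\le R_{N+1}+2$. Therefore
$$E\exp\big(e^{\kappa Y^*/2}+h(e^{\kappa Y^*})\big)\le Ee^{\Lambda(R_{N+1}+2)}=Ee^{a(N+1+k_0)}<\infty .$$
This proves both integrability assertions. ∎

## References

[AGY] J. Azéma, R. F. Gundy, M. Yor, *Sur l'intégrabilité uniforme des martingales continues*, Séminaire de Probabilités XIV, Lecture Notes in Math. 784 (1980), 53–61.

[AIP] S. Ankirchner, P. Imkeller, A. Popier, *On measure solutions of backward stochastic differential equations*, Stochastic Process. Appl. 119 (2009).

[BH06] Ph. Briand, Y. Hu, *BSDE with quadratic growth and unbounded terminal value*, Probab. Theory Related Fields 136 (2006), 604–618.

[BH08] Ph. Briand, Y. Hu, *Quadratic BSDEs with convex generators and unbounded terminal conditions*, Probab. Theory Related Fields 141 (2008), 543–567; arXiv:math/0703423.

[BR] Ph. Briand, A. Richou, *On the uniqueness of solutions to quadratic BSDEs with non-convex generators*, arXiv:1801.00157.

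[DHR11] F. Delbaen, Y. Hu, A. Richou, *On the uniqueness of solutions to quadratic BSDEs with convex generators and unbounded terminal conditions*, Ann. Inst. Henri Poincaré Probab. Stat. 47 (2011), 559–574; arXiv:0906.0752.

[DHR15] F. Delbaen, Y. Hu, A. Richou, *On the uniqueness of solutions to quadratic BSDEs with convex generators and unbounded terminal conditions: the critical case*, Discrete Contin. Dyn. Syst. 35 (2015); arXiv:1303.4859.

[FHT20] S. Fan, Y. Hu, S. Tang, *On the uniqueness of solutions to quadratic BSDEs with non-convex generators and unbounded terminal conditions*, C. R. Math. 358 (2020); arXiv:1905.12675.

[FHT23] S. Fan, Y. Hu, S. Tang, *1D nonlinear backward stochastic differential equations: a unified theory and applications*, arXiv:2309.06233.

[FHT26] S. Fan, Y. Hu, S. Tang, *Systems of quadratic BSDEs with unbounded terminal data*, arXiv:2611.29271.

[FMW] C. Frei, M. Mocha, N. Westray, *BSDEs in utility maximization with BMO market price of risk*, arXiv:1107.0183.

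[K] M. Kobylanski, *Backward stochastic differential equations and partial differential equations with quadratic growth*, Ann. Probab. 28 (2000), 558–602.

[WLGF] Y. Wang, X. Li, C. Gu, S. Fan, *On the existence and uniqueness of unbounded solutions to quadratic BSDEs with convex generators*, arXiv:2401.17560.

[WZF] Y. Wang, Y. Zhang, S. Fan, *On the uniqueness of solutions to quadratic BSDEs with non-convex generators and unbounded terminal conditions: the certain exponential moment case*, arXiv:2409.13463.
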